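# Generic convergence, separatrices and uniqueness of connecting orbits for cooperative McKean–Vlasov SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Qu, Yao and Zhi proved that locally dissipative cooperative McKean–Vlasov SDEs have ordered invariant measures and monotone connecting orbits. We remove the ellipticity, growth and global dissipativity assumptions from their theorem. We then keep these assumptions and add an irreducibility condition, which is vacuous in dimension one. In this setting we prove that monotone connecting orbits are unique and that an open dense set of initial laws converges to invariant measures. In the multistable case the basins of attraction are separated by unordered, locally Lipschitz graphs. This gives the separatrix conjectured by Qu, Yao and Zhi. No gradient structure, differentiability or hyperbolicity is assumed.

## 1. Introduction

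### Setting

Consider on $\mathbb R^d$ the equation
$$dX_t=b(X_t,\mathcal L(X_t))\,dt+\sigma(X_t)\,dW_t. \tag{1}$$
Write $\mu_t=\Phi_t\mu$ for the law of $X_t$ when $X_0\sim\mu$. Let $(\mathcal P_r,\mathcal W_r)$ be the Wasserstein space and $\|\mu\|_r=\mathcal W_r(\mu,\delta_0)$. Points are ordered coordinatewise. Laws are ordered stochastically: $\mu\le\nu$ if $\mu(f)\le\nu(f)$ for all bounded increasing $f$. We write $\mu<\nu$ if also $\mu\neq\nu$. The assumptions of [1] are:

* **(A1)** $b$ is continuous, $\sigma$ is Lipschitz, and $\langle x-y,b(x,\mu)-b(y,\nu)\rangle\le K|x-y|^2+K|x-y|\mathcal W_2(\mu,\nu)$.
* **(A2)** $b_i(x,\mu)\le b_i(y,\nu)$ whenever $x\le y$, $x_i=y_i$ and $\mu\le\nu$. The $i$-th row $\sigma_i$ depends only on $x_i$.
* **(A3)** $\langle x,b(x,\mu)\rangle\le-\alpha|x|^2+\beta\|\mu\|_2^2+\gamma$ with $\alpha>\beta>0$. The drift has polynomial growth in $(|x|,\|\mu\|_2)$, and $A=\sigma\sigma^\top$ is bounded and uniformly elliptic.

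An *invariant measure* is an equilibrium of $\Phi$ in $\mathcal P_2$. A *monotone connecting orbit* is an increasing or decreasing entire orbit whose limits at $-\infty$ and $+\infty$ are distinct invariant measures. Convergence of orbits always refers to $\mathcal W_2$.

Call (1) *locally dissipative at $a$ with radius $r$* if some continuous convex $g$ on $[0,\infty)$, positive on $[r^2,\infty)$, satisfies
$$2\langle x-a,b(x,\nu)\rangle+|\sigma(x)|^2\le-g(|x-a|^2)\quad\text{whenever }\mathcal W_2(\nu,\delta_a)\le r.$$
The definition in [1] implies this one.

### Previous results

The main theorem of [1] assumes (A1)–(A3) and

* **(LD)** local dissipativity at $a_1<\dots<a_n$, with radii satisfying $r_i+r_{i+1}\le|a_{i+1}-a_i|$.

Let $\mathcal O_i$ be the open $\mathcal W_2$-ball of radius $r_i$ about $\delta_{a_i}$. The conclusions are:

* **(a)** There are invariant measures $\mu_1<\nu_1<\mu_2<\dots<\nu_{n-1}<\mu_n$ with $\mu_i\in\mathcal O_i$ and $\nu_i\notin\overline{\mathcal O_i}\cup\overline{\mathcal O_{i+1}}$. Each $\mathcal O_i$ is positively invariant.
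* **(b)** The order interval $[\mu_i,\nu_i]$ contains a decreasing connecting orbit, and $[\nu_i,\mu_{i+1}]$ contains an increasing one.
* **(c)** If there are exactly $2n-1$ invariant measures, these orbits run from $\nu_i$ to $\mu_i$ and from $\nu_i$ to $\mu_{i+1}$.

Qu, Yao and Zhi [2] went further for one-dimensional granular media equations with quadratic interaction and multiplicative noise. They counted the invariant measures, proved attraction to the order interval between the extreme ones, and found open subsets of the basins of the $\mu_i$. For the double-well equation they conjectured that an unordered invariant separatrix through the unstable invariant measure separates the two stable basins.

For the double-well equation with additive noise, Tugaut [3] proved convergence using the free energy. Local convergence results appear in [4, 5, 6], and [4] notes that determining the basins remains open. The basins are found in [7] for a Curie–Weiss model whose mean solves a closed ODE. I know of no earlier generic convergence theorem, or uniqueness theorem for connecting orbits, for the class (A1)–(A3).

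### New results

**Theorem A.** *Assume only (A1) and (A2).*

1. *Any two invariant measures $e<e'$ are the endpoints of a totally ordered arc made of invariant measures and monotone connecting orbits. The arc can be chosen through any given chain of invariant measures in $[e,e']$.*
2. *Under (LD), conclusions (a)–(c) hold.*

Put $Q_R=[-R,R]^d$ and $\pi(s)=\max(-1,\min(s,1))$. The remaining results use the following condition, which **is vacuous for $d=1$**.

* **(I)** There is a strongly connected directed graph on $\{1,\dots,d\}$ in which every edge $j\to i$, $j\ne i$, is of one of two types. For each $R$ there must be $c_R>0$ such that, for $x\in Q_R$ and $\|\mu\|_2,\|\nu\|_2\le R$:
  * *local edge:* $b_i(x+h\mathbf e_j,\mu)-b_i(x,\mu)\ge c_Rh$ for $0\le h\le1$;
  * *mean-field edge:* $b_i(x,\nu)-b_i(x,\mu)\ge c_R\int\pi(y_j)\,(\nu-\mu)(dy)$ for $\mu\le\nu$.

The phase space is $\mathcal X=(\mathcal P_q,\mathcal W_q)$, where $q<\infty$ depends only on the coefficients and is fixed in Section 4. Call the drift *superlinear* if $\langle x,b(x,\delta_0)\rangle\le C-c|x|^{2+\delta}$ for some $c,\delta>0$. In that case we take $\mathcal X=(\mathcal P_2,\mathcal W_2)$. All the examples in [1, 2] are superlinear and satisfy (I).

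Let $\mu\oplus s$ be the translate of $\mu$ by $s\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Let $\omega(\mu)$ be the $\omega$-limit set of $\mu$. Call $\mu$ *convergent* if $\Phi_t\mu$ converges; the limit is then an invariant measure.

**Theorems B–D assume (A1)–(A3) and (I).**

**Theorem B (generic convergence).**

1. *If $x<y$ in $\mathcal X$, there is an invariant measure $e$ with $\omega(x)\le e\le\omega(y)$.*
2. *A totally ordered subset of $\mathcal X$ contains at most countably many non-convergent laws. If there are $k<\infty$ invariant measures, it contains at most $k-1$.*
3. *The convergent laws contain an open dense subset of $\mathcal X$.*

**Theorem C (uniqueness).** *Up to time shift, each invariant measure is the backward limit of at most one increasing and at most one decreasing connecting orbit.*

**Theorem D (the basins).** *Suppose the invariant measures are exactly $\mu_1<\nu_1<\dots<\nu_{n-1}<\mu_n$, with monotone connecting orbits from each $\nu_i$ to $\mu_i$ and to $\mu_{i+1}$, as in (c). Then there are locally Lipschitz functions $s_1\le\dots\le s_{n-1}$ from $\mathcal X$ to $\mathbb R$ such that, with $s_0=-\infty$ and $s_n=+\infty$,*
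$$\Phi_t(x\oplus s)\to\mu_i\iff s_{i-1}(x)<s<s_i(x).$$
*The basins of the $\mu_i$ are open, and the complement of their union is the union of the graphs $\Sigma_i=\{x\oplus s_i(x):x\in\mathcal X\}$. Each $\Sigma_i$ is closed, nowhere dense and positively invariant. It contains $\nu_i$, and it contains no pair $x<y$.*

For $n=2$, Theorem D gives the separatrix conjectured in [2], on all of $\mathcal P_2(\mathbb R)$. We do not claim that solutions on $\Sigma_i$ converge. Section 9 shows that Theorems C and D fail without (I), and that the exceptions in Theorem B can occur.

### Method and credit

The generic convergence theory of Hirsch [8], Poláčik [9] and Smith–Thieme [10] needs a strong form of monotonicity, and it uses smoothness to obtain convergence to a single equilibrium. The stochastic order has no strongly ordered pairs [2], and our drift need not be differentiable.

We construct a larger order that is stable under perturbations (Proposition 6). The construction borrows from the invariant-cone method of Birkhoff [11] and Liverani [12]. It also uses the principle, familiar from quasi-stationarity [13], that tails should decay faster than local mass. Smoothness is then replaced by the almost everywhere differentiability of monotone functions. The deduction of B(2) and B(3) from B(1) follows the pattern of [8, 10].

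### Conventions

We use the following facts from [1, Sections 2–3]. The order is closed. Under (A1) and (A2), $\Phi$ is a continuous monotone semiflow on $\mathcal P_2$. Two solutions of $dX=b(X,m_t)dt+\sigma(X)dW$ with the same $W$, ordered initial values and ordered inputs $m_t$ stay ordered.

Letting $y\to x$ in (A1) gives $|b(x,\mu)-b(x,\nu)|\le K\mathcal W_2(\mu,\nu)$. Put
$$\ell(\mu)=\tfrac1d\textstyle\int\mathbf 1\cdot x\,d\mu,\qquad \ell(\mu,\nu)=\ell(\nu)-\ell(\mu).$$
If $\mu\le\nu$, Strassen's theorem gives a coupling $X\le Y$, so $\mathcal W_1(\mu,\nu)\le E|Y-X|_1=d\,\ell(\mu,\nu)$.

Signed measures of total mass zero are also ordered by bounded increasing test functions. Smooth test functions suffice, by mollification and Strassen's theorem. We set
$$\eta_R=\delta_{R\mathbf 1}-\delta_{-R\mathbf 1}.$$
For increasing $f$, $\eta_R(f)$ is the oscillation of $f$ on $Q_R$. Finally, $\mathrm{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

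## 2. Proof of Theorem A

**Part 1.** If $e\le\xi\le e'$, then
$$\int(|x_i|-R)_+^2\,d\xi\le\int(x_i-R)_+^2\,de'+\int(-x_i-R)_+^2\,de.$$
So second moments are uniformly integrable on $[e,e']$, and this interval is $\mathcal W_2$-compact.

The Dancer–Hess theorem, in the form [1, Theorem 4.4], therefore applies. It says that two ordered equilibria which bound a compact order interval containing no other equilibrium are joined by a monotone connecting orbit.

By Zorn's lemma, extend the given chain to a maximal chain $\mathcal E$ of invariant measures in $[e,e']$. It is closed, hence compact. Each gap of $\ell(\mathcal E)$ corresponds to two invariant measures with none between them. Join each such pair by a monotone connecting orbit.

The resulting set $\Gamma$ is a chain, and $\ell$ maps it bijectively onto $[\ell(e),\ell(e')]$. The inverse map is $\mathcal W_1$-Lipschitz, hence $\mathcal W_2$-continuous by compactness of $[e,e']$.

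**Part 2.** Consider one centre $a$ with radius $r$, and put $m(t)=\mathcal W_2(\Phi_t\mu,\delta_a)^2$. While $m\le r^2$, Itô's formula and Jensen's inequality give $m(t)-m(s)\le-\int_s^tg(m)$.

Choose $\hat r<r$ with $g>0$ on $[\hat r^2,\infty)$. The closed balls with radii in $[\hat r,r)$ are then positively invariant, and so is the open ball of radius $r$. The sphere of radius $r$ contains no invariant measure.

Since $g(0)\le0<g(r^2)$ and $g$ is convex, $g(z)\ge cz-C$. Let $V=(1+|x-a|^2)^{1+\delta}$ with $\delta>0$ small. For laws in the ball, the generator applied to $V$ is at most
$$(1+\delta)(1+|x-a|^2)^\delta\big(-g(|x-a|^2)+2\delta|\sigma|^2\big)\le C'-c'V.$$
So for large $C''$ the set $\{\mu:\mathcal W_2(\mu,\delta_a)\le\hat r,\ \mu(V)\le C''\}$ is convex, compact and positively invariant. It contains $\delta_a$.

Let $\mathcal C_i$ be this set for $a=a_i$. The ordered $n$-tuples in $\prod_i\mathcal C_i$ form a nonempty compact convex positively invariant set. By the Schauder–Tychonoff theorem, each $\Phi_{2^{-k}}$ has fixed points in it. These fixed-point sets are compact and nested. A point of their intersection gives invariant measures $\mu_1\le\dots\le\mu_n$ with $\mu_i\in\mathcal O_i$. They are distinct because $\mathcal O_i\cap\mathcal O_{i+1}=\emptyset$.

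Take an arc $\Gamma$ through all the $\mu_i$. Let $\xi$ be its first point after $\mu_i$ with $\mathcal W_2(\xi,\delta_{a_i})=r_i$. Then $\xi<\mu_{i+1}$ and $\xi$ is not invariant, so it lies on one of the connecting orbits in $\Gamma$. Points just below $\xi$ lie in the positively invariant set $\mathcal O_i$, so this orbit is decreasing.

Let $\nu_i$ be its backward limit. The sets $\mathcal O_i$ and $\mathcal O_{i+1}$ are open, positively invariant and do not contain $\xi$. Hence they do not contain $\nu_i$, and neither do their boundary spheres. In the same way, the last point of $\Gamma$ before $\mu_{i+1}$ on $\partial\mathcal O_{i+1}$ lies on an increasing connecting orbit in $[\nu_i,\mu_{i+1}]$. This proves (a) and (b), and (c) follows. ∎

## 3. A Harnack inequality for the stochastic order

From now on assume (A1)–(A3) and (I). Itô's formula gives $\frac d{dt}\|\mu_t\|_2^2\le-2(\alpha-\beta)\|\mu_t\|_2^2+C$. Fix $B\ge1$ such that the right side is negative when $\|\mu_t\|_2\ge B$.

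**Lemma 1.** *Let $B'\ge B$ and $R\ge1$, and let $J\subset(0,\infty)$ be compact. There is $c>0$ with the following property. Let $\mu\le\nu$, $\|\mu\|_2,\|\nu\|_2\le B'$ and $t\in J$. Then $\nu_t-\mu_t\ge c\,a\,\eta_R$ in each of these cases:*

1. *$a\ge0$ and $\nu-\mu\ge a\eta_1$;*
2. *$a=E[\,|Y-X|_1;\ X,Y\in Q_R]$ for a coupling $X\le Y$ of $\mu,\nu$.*

*Proof.* Let $Q=Q_{R'}$ with $R'=R+3B'$, and put $I_j(f)=\int_Q\partial_jf\,dx$. Thus $I_j$ is the difference of the surface measures on two opposite faces of $Q$. Integrating $\mathbf 1\cdot\nabla f(y+s\mathbf 1)$ over $y\in Q_1$ and $|s|\le R+1$ shows that
$$\textstyle\sum_jI_j\ge c\,\eta_R. \tag{2}$$

*Step 1: a linear estimate.* Let $f$ be smooth, bounded and increasing. Put $u(r,x)=Ef(X^{r,x}_{r'})$, where $X^{r,x}$ starts from $x$ at time $r$ and has drift $b(\cdot,\mu_s)$ at time $s$. Then $u$ is increasing in $x$. We claim that, for $r'-r$ in a compact subset of $(0,\infty)$,
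$$\partial_ju(r,\cdot)\ge c\,I_i(f)\ \text{ on }Q,\quad\text{if $i=j$ or $j\to i$ is a local edge.} \tag{3}$$
The derivative is understood in the sense of difference quotients.

Mollify the drift in $(s,x)$ and $\sigma$ in $x$. This preserves cooperativity, the structure of $\sigma$, the one-sided Lipschitz bound, the local bounds, ellipticity and the edge inequalities, with uniform constants. The solutions converge in probability, locally uniformly in time. So it suffices to prove (3) for smooth coefficients with a uniform constant.

Differentiate the backward Kolmogorov equation in $x_j$. Since $A_{ik}=\sigma_i(x_i)\cdot\sigma_k(x_k)$, the functions $u_j=\partial_ju\ge0$ satisfy
$$\partial_ru_j+\tfrac12\operatorname{div}(A\nabla u_j)+\partial_j(b_ju_j)+\gamma^j\cdot\nabla u_j=-\sum_{i\ne j}(\partial_jb_i)u_i\le0,$$
where $\gamma^j_k=\sigma_j'\cdot\sigma_k-\frac12\sum_i\partial_iA_{ik}+b_k1_{k\ne j}$.

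The left side is a divergence-form operator whose coefficients are locally bounded, uniformly in the mollification. Let $G$ be its Dirichlet Green function on a large ball containing $Q$. By Aronson's interior lower bound [14], $G\ge c$ on $Q\times Q$ for time lags in a compact subset of $(0,\infty)$. The constant depends only on the geometry, the lags, the ellipticity and the coefficient bounds. The maximum principle gives
$$u_j(r,x)\ge\int_QG(r,x;r',y)\,\partial_jf(y)\,dy+\int_r^{r'}\!\!\int_QG(r,x;s,y)\sum_{i\ne j}(\partial_jb_i\,u_i)(s,y)\,dy\,ds.$$
The first term proves (3) for $i=j$. Inserting that bound for $u_i$ into the second term, over the middle third of $[r,r']$, proves (3) for local edges.

*Step 2: propagation.* By comparison,
$$(\nu_{r'}-\mu_{r'})(f)\ge(\nu_r-\mu_r)(u(r,\cdot)). \tag{4}$$
Let $h=t/d$. In both cases of the lemma, (3) and (4) give $\nu_h-\mu_h\ge caI_j$ for some $j$. In case 2, choose $j$ with $E[Y_j-X_j;X,Y\in Q_R]\ge a/d$.

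Now suppose $\nu_r-\mu_r\ge a'I_j$. By (3) and (4), $\nu_s-\mu_s\ge ca'I_i$ for $s\in[r+h/2,r+h]$, if $i=j$ or $j\to i$ is a local edge.

Suppose $j\to i$ is a mean-field edge. Testing the case $i=j$ against $\pi(y_j)$ shows that $b_i(\cdot,\nu_s)-b_i(\cdot,\mu_s)\ge ca'$ on a neighbourhood of $Q$ for these $s$. Take $r'=r+h$ and work with the mollified coefficients. Apply Itô's formula to $u(s,Y_s)$, where $Y$ has drift $b(\cdot,\nu_s)$. This gives
$$(\nu_{r'}-\mu_{r'})(f)\ge E\int_{r+h/2}^{r'}\nabla u(s,Y_s)\cdot\big(b(Y_s,\nu_s)-b(Y_s,\mu_s)\big)ds\ge ca'I_i(f).$$
Here the integrand is nonnegative, and we used (3) and $P(Y_s\in Q)\ge1/2$ for $s\in[r+5h/8,r+3h/4]$. The resulting bound passes to the limit.

By strong connectivity, $d-1$ such steps give $\nu_t-\mu_t\ge caI_i$ for every $i$. Average over $i$ and use (2). ∎

## 4. A quasi-metric

### Constants

The order of the following choices matters. Fix $T_0$ with $\lambda:=e^{-\alpha T_0/2}\le\frac12(8d)^{-2}$. Let $S=\Phi_T$ with $T\in[T_0,2T_0]$. All estimates will be uniform in $T$.

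Let $E_0$ denote conditional expectation given the initial values. Let $X,Y$ solve (1) with the same Brownian motion, and put $Z=X-Y$. By (A1) and Gronwall's lemma,
$$(E_0|Z_t|^4)^{1/4}\le L\,(|Z_0|+\|Z_0\|_{L^2}),\qquad t\le2T_0. \tag{5}$$
If $\|X_0\|_{L^2}\le8B$, then (A3) gives, for each $r\ge2$, a constant $B_r\ge1$ with
$$E_0|X_t|^r\le e^{-r\alpha t/2}|X_0|^r+(1-e^{-r\alpha t/2})B_r^r. \tag{6}$$

Let $c_0\in(0,1]$ be the constant in Lemma 1 for $B'=8B$, $R=1$ and $J=[T_0,2T_0]$. Put $\theta=c_0/4$. Now choose $p\ge2$ with $9L2^{-p}\le\theta$, and set
$$q=8p,\qquad H=(8d)^p,\qquad \mathcal K_j=\{\mu:\|\mu\|_2\le jB,\ \|\mu\|_q\le2jB_q\}\quad(1\le j\le8).$$

Each $\mathcal K_j$ is positively invariant and $\mathcal W_4$-compact. Every bounded subset of $\mathcal X$ enters $\mathcal K:=\mathcal K_1$ in a uniform finite time. In the superlinear case this holds because $y(t)=E_0|X_t|^q$ satisfies $y'\le C-cy^{1+\delta/q}$, so $y(t)$ is bounded for $t\ge1$ independently of the value of $X_0$.

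Invariant measures have all moments, and order intervals between them are bounded in every $\mathcal P_r$ [1, Lemmas 5.6 and 2.2]. Hence all invariant measures and all monotone connecting orbits lie in $\mathcal K$.

### Definition

Let $w(x)=1+|x|^p$. Let $\mathcal G$ be the set of increasing locally Lipschitz $f$ with $|\nabla f|\le w$ almost everywhere. Define
$$\varrho(x,y)=\sup_{f\in\mathcal G}\big(f(x)-f(y)\big),\qquad \Delta(\mu,\nu)=\min_{X\sim\mu,\,Y\sim\nu}\|\varrho(X,Y)\|_{L^2}.$$
The function $\varrho$ satisfies the triangle inequality and vanishes when $x\le y$. Moreover,
$$\max_j(x_j-y_j)\le\varrho(x,y)\le\bar\varrho(x,y):=|x-y|\,(w(x)+w(y)).$$
By gluing couplings, $\Delta$ satisfies the triangle inequality. Also $\Delta(\mu,\nu)=0$ exactly when $\mu\le\nu$.

We have $\nu(f)-\mu(f)\le\Delta(\nu,\mu)$ for $f\in\mathcal G$, and in particular $\ell(\mu,\nu)\le\Delta(\nu,\mu)$. On $\mathcal K_8$ we have $\Delta\le C\mathcal W_4$. Thus $\Delta(\mu\oplus h,\mu)\le C_0h$ whenever $h\ge0$ and both laws lie in $\mathcal K_8$. By compactness, the metric
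$$\mathsf d(\mu,\nu)=\Delta(\mu,\nu)+\Delta(\nu,\mu)$$
induces the $\mathcal W_2$ topology on $\mathcal K$.

Call $(\phi,\chi)$ *admissible* if both functions are bounded, Borel and increasing, and $\phi(x)-\chi(y)\le\varrho(x,y)^2$. Note that then $\phi\le\chi$. Kantorovich duality [15, Theorem 5.10] gives
$$\Delta(\mu,\nu)^2=\sup_{(\phi,\chi)\text{ admissible}}\big(\mu(\phi)-\nu(\chi)\big). \tag{7}$$
Indeed, $\varrho$ increases in $x$ and decreases in $y$, so the $\varrho^2$-transforms of bounded functions are bounded and increasing.

**Lemma 2.** *Let $\mu,\nu\in\mathcal K_j$ with $j\le4$. There are random variables $X'\ge Y'$, with laws $\mu^+,\nu^-\in\mathcal K_{2j}$, such that*
$$\mu\le\mu^+,\qquad\nu^-\le\nu,\qquad\Delta(\mu^+,\nu^-)\le\|\bar\varrho(X',Y')\|_{L^2}\le H\Delta(\mu,\nu).$$

*Proof.* Given $x,y$, put $(x_i',y_i')=(x_i,y_i)$ if $x_i>y_i$. Otherwise let $x_i'=y_i'$ be the point of $[x_i,y_i]$ nearest to $0$. Then $x\le x'$, $y'\le y$, $y'\le x'$ and $|x'|,|y'|\le|x|+|y|$. We apply this map to an optimal coupling, so it suffices to show $\bar\varrho(x',y')\le H\varrho(x,y)$.

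We may assume $h:=\max_i(x_i-y_i)=x_l-y_l>0$. Let $r=\max(|x'|_\infty,|y'|_\infty)$, so $r\ge h/2$. By the symmetry $(x,y)\mapsto(-y,-x)$, we may assume $r=x_k'$ for some $k$. Then $x_k=r$. The function
$$f(z)=(r/2)^p\min\{(z_l-y_l)_+,\,(z_k-r/2)_+\}$$
belongs to $\mathcal G$. Hence $\varrho(x,y)\ge(r/2)^ph/4$. Also $\varrho(x,y)\ge h$. Therefore
$$\bar\varrho(x',y')\le2\sqrt d\,h\,\big(1+(\sqrt d\,r)^p\big)\le10\sqrt d\,(2\sqrt d)^p\varrho(x,y)\le H\varrho(x,y).\qquad∎$$

**Lemma 3.** *There is $R_0\ge1$ such that the following hold uniformly for $\mu,\nu\in\mathcal K_4$.*

**(a)** *$\Delta(\mu_t,\nu_t)\le C\Delta(\mu,\nu)$ for $t\le2T_0$.*

**(b)** *For every admissible pair,*
$$S\mu(\phi)-S\nu(\chi)\le(\theta/H)^2\Delta(\mu,\nu)^2+\mathrm{TV}(S\mu,S\nu)\min\{\eta_{R_0}(\phi),\eta_{R_0}(\chi)\}.$$

**(c)** *If $\mu\le\nu$, $\delta>0$, $R\ge1$, and $t$ lies in a compact set $J\subset(0,\infty)$, then*
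$$\nu_t-\mu_t\ge c_{\delta,R,J}\,\big(\ell(\mu,\nu)-\delta\Delta(\nu,\mu)\big)\,\eta_R.$$

**(d)** *If $\mu\le\nu$ and $0<s\le T_0$, then*
$$\mathrm{TV}(S\mu,S\nu)\le C_s\,\ell(\mu_{T-s},\nu_{T-s})+C\sqrt s\,\Delta(\nu,\mu).$$
*In particular, $\mathrm{TV}(S\mu,S\nu)\le C\Delta(\nu,\mu)$.*

*Proof.* **(a)** Solve (1) with the same Brownian motion from the pair $(X_0,Y_0)=(X',Y')$ of Lemma 2. Put $\bar w_t=w(X_t)+w(Y_t)$. By (6), $(E_0\bar w_t^4)^{1/4}\le C\bar w_0$. Monotonicity, conditional Cauchy–Schwarz and (5) give
$$\Delta(\mu_t,\nu_t)\le\|\bar\varrho(X_t,Y_t)\|_{L^2}\le C\|\bar\varrho(X_0,Y_0)\|_{L^2}\le CH\Delta(\mu,\nu).$$

**(b)** Keep this coupling. For $R\ge1$, let $F=\{|X_T|\vee|Y_T|>R\}$ and $\Theta=(E_0[\bar w_T^41_F])^{1/4}$. We have
$$\bar w_T1_F\le4|X_T|^p1_{|X_T|>R}+4|Y_T|^p1_{|Y_T|>R}.$$
If $\lambda|X_0|\ge B_{4p}$, then (6) gives $E_0|X_T|^{4p}\le2(\lambda|X_0|)^{4p}$. Otherwise, (6) with $r=8p$ gives $E_0[|X_T|^{4p};|X_T|>R]\le CR^{-4p}$. The same holds for $Y$.

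For $R=R_0$ large we therefore have $\Theta\le8\lambda^p\bar w_0$. The bound on $q$-th moments also gives $\|\Theta\|_{L^2}\le CR_0^{-p}\le\lambda^p$. By (5),
$$\|\bar\varrho(X_T,Y_T)1_F\|_{L^2}\le L\big\|(|Z_0|+\|Z_0\|_{L^2})\Theta\big\|_{L^2}\le9L\lambda^pH\Delta(\mu,\nu)\le\frac\theta H\Delta(\mu,\nu). \tag{8}$$

Let $I$ be the shorter of the intervals $[\phi(-R_0\mathbf 1),\phi(R_0\mathbf 1)]$ and $[\chi(-R_0\mathbf 1),\chi(R_0\mathbf 1)]$. Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $I$, and put $\Xi=\mathrm{id}-\Pi$. Both maps are nondecreasing and 1-Lipschitz. Since $\phi\le\chi$,
$$S\mu(\Pi\phi)-S\nu(\Pi\chi)\le|I|\,\mathrm{TV}(S\mu,S\nu).$$
By monotonicity,
$$S\mu(\Xi\phi)-S\nu(\Xi\chi)\le E[\Xi\phi(X_T)-\Xi\chi(Y_T)].$$
The integrand is at most $\varrho(X_T,Y_T)^2$. It is nonpositive off $F$, because $\Xi\phi\le0\le\Xi\chi$ on $Q_{R_0}$. Add the two inequalities and use (8).

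**(c)** The polynomial $\psi(x)=|x|^2\sum_ix_i+d\sum_ix_i^3$ satisfies $\partial_j\psi\ge|x|^2/2$, and a positive multiple of it lies in $\mathcal G$. For $x\le y$, integration along the segment gives $\psi(y)-\psi(x)\ge|y-x|_1(|x|^2+|y|^2)/12$. Hence every ordered coupling satisfies
$$E[\,|Y-X|_1;\ X,Y\in Q_{R'}]\ge d\,\ell(\mu,\nu)-CR'^{-2}\Delta(\nu,\mu).$$
Take $R'\ge R$ large and apply Lemma 1, noting that $\eta_{R'}\ge\eta_R$.

**(d)** Let $P$ be the transition kernel on $[T-s,T]$ for the drift $b(\cdot,\mu_t)$. Wang's log-Harnack inequality [16, Theorem 1.1(1)] bounds the relative entropy of $P(x,\cdot)$ and $P(y,\cdot)$ by $C_s|x-y|^2$. Its constant depends only on $s$, the one-sided Lipschitz bound and the ellipticity. We apply it with diffusion coefficient $A^{1/2}$ and mollified drift, and pass to the limit. Pinsker's inequality then gives
$$\mathrm{TV}(\mu_{T-s}P,\nu_{T-s}P)\le C_s\mathcal W_1(\mu_{T-s},\nu_{T-s})\le C_sd\,\ell(\mu_{T-s},\nu_{T-s}).$$
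By (A2) and Lemma 2 applied to $(\nu_t,\mu_t)$,
$$0\le b_i(x,\nu_t)-b_i(x,\mu_t)\le KH\Delta(\nu_t,\mu_t)\le C\Delta(\nu,\mu).$$
Girsanov's theorem and Pinsker's inequality now give $\mathrm{TV}(\nu_{T-s}P,\nu_T)\le C\sqrt s\,\Delta(\nu,\mu)$. ∎

## 5. An enlarged order

For $\mu\le\nu$ put $a(\mu,\nu)=\max\{a\ge0:\nu-\mu\ge a\eta_1\}$. Then $2a(\mu,\nu)\le\ell(\mu,\nu)$.

**Lemma 4.** *There is $C_1$ such that, for $\mu\le\nu$ in $\mathcal K_2$, the numbers $D_k=\Delta(S^k\nu,S^k\mu)$ and $a_k=a(S^k\mu,S^k\nu)$ satisfy*
$$a_{k+1}\ge c_0a_k,\qquad D_k\le(c_0/2)^kD_0+2C_1a_k. \tag{9}$$
*If $\mu<\nu$, then $a_1>0$.*

*Proof.* The first inequality is Lemma 1. The last assertion is Lemma 3(c) with small $\delta$.

For the second inequality assume $D_0>0$. Since $\Delta$ is bounded on $\mathcal K_2$, we can take $h=cD_0\le d^{-1/2}$ with a uniform $c>0$. Then $\nu\oplus h\in\mathcal K_3$. Lemma 3(c), with $\delta=1/(2C_0)$, gives $S(\nu\oplus h)-S\nu\ge c'h\,\eta_{R_0}$.

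Let $(\phi,\chi)$ be admissible with $S\nu(\phi)\ge S\mu(\chi)$. By (7) and Lemma 3(a),
$$c'h\,\eta_{R_0}(\phi)\le S(\nu\oplus h)(\phi)-S\mu(\chi)\le\Delta(S(\nu\oplus h),S\mu)^2\le CD_0^2.$$
So $\eta_{R_0}(\phi)\le CD_0$. Lemma 3(b) and (7) now give $D_1^2\le\theta^2D_0^2+CD_0\mathrm{TV}(S\mu,S\nu)$. Hence
$$D_1\le\theta D_0+C\,\mathrm{TV}(S\mu,S\nu).$$

Apply Lemma 3(c) over the time interval $[T-s,T]$, and combine it with parts (a) and (d):
$$\mathrm{TV}(S\mu,S\nu)\le(C\sqrt s+C_s\delta)D_0+C_{s,\delta}\,a_1.$$
Choose $s$ small and then $\delta$ small. We obtain $D_1\le2\theta D_0+C_1a_1$, where $2\theta=c_0/2$. Iterate this and use $a_j\le c_0^{j-k}a_k$ for $j\le k$. ∎

Let $\mathcal C(\varepsilon,N)$ be the set of pairs $(\mu,\nu)\in\mathcal K^2$ with
$$\Delta(\mu,\nu)\le\varepsilon\,\ell(\mu,\nu),\qquad\Delta(\nu,\mu)\le N\,\ell(\mu,\nu).$$
For such a pair write $\ell=\ell(\mu,\nu)$ and take $\mu^+,\nu^-$ from Lemma 2. If $H\varepsilon\le1$, then $\nu^-\le\mu^+$ and the triangle inequality give
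$$\ell(\mu,\mu^+)+\ell(\nu^-,\nu)\ge\ell,\qquad\Delta(\mu^+,\mu),\ \Delta(\nu,\nu^-)\le(N+1)\ell. \tag{10}$$

**Lemma 5.** *For each $N$ there is $\varepsilon>0$ such that $\Delta(S\mu,S\nu)\le\theta\Delta(\mu,\nu)$ on $\mathcal C(\varepsilon,N)$.*

*Proof.* By (10) and Lemma 3(c), one of the nonnegative differences $S\mu^+-S\mu$ and $S\nu-S\nu^-$ is at least $c_N\ell\,\eta_{R_0}$. Apply Lemma 3(b) to $(\mu^+,\nu^-)$. For every admissible pair,
$$S\mu(\phi)-S\nu(\chi)\le\theta^2\Delta(\mu,\nu)^2+\big(\mathrm{TV}(S\mu^+,S\nu^-)-c_N\ell\big)\min\{\eta_{R_0}(\phi),\eta_{R_0}(\chi)\}.$$
By Lemma 3(d), the total variation is at most $CH\varepsilon\ell$. For small $\varepsilon$ the last term is nonpositive, and (7) finishes the proof. ∎

**Proposition 6.** *There are a closed partial order $\preceq$ on $\mathcal K$ and constants $M\ge1$, $\kappa\in(0,1)$ and $T_*>0$ with the following properties.*

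* **(O1)** *If $x\preceq y$, then $\mathsf d(x,y)\le M\ell(x,y)$.*
* **(O2)** *Let $x\preceq y$, and let $x',y'\in\mathcal K$ satisfy $\mathsf d(x,x')+\mathsf d(y,y')\le\kappa\ell(x,y)$. Then, for $t\in[T_*,2T_*]$,*
$$\Phi_tx'\preceq\Phi_ty',\qquad\ell(\Phi_tx',\Phi_ty')\ge\kappa\ell(x,y).$$
* **(O3)** *If $x\preceq y$, then $\Delta(\Phi_tx,\Phi_ty)\to0$. So every limit point $(\xi,\xi')$ of $(\Phi_tx,\Phi_ty)$ satisfies $\xi\le\xi'$.*
* **(O4)** *If $x<y$, then $\Phi_tx\prec\Phi_ty$ for all large $t$. Moreover, $x\preceq y$ if $y=x\oplus h$ with $h\ge0$, or if $x$ and $y$ have backward orbits in $\mathcal K$ with $x(t)\le y(t)$ for all $t\le0$.*

*Proof.* Put $N=\max(3C_1,C_0,1)$. We first find $m$, $\varepsilon$ and $c$ such that $S^m$ maps $\mathcal C(4\varepsilon,4N)$ into $\mathcal C(\varepsilon,N)$, with
$$\ell(S^m\mu,S^m\nu)\ge c\,\ell(\mu,\nu),\qquad\Delta(S^m\mu,S^m\nu)\le\theta^m\Delta(\mu,\nu). \tag{11}$$

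Assume $4H\varepsilon\le1$ and take $(\mu,\nu)\in\mathcal C(4\varepsilon,4N)$. Apply Lemma 4 to the ordered pairs $(\mu,\mu^+)$ and $(\nu^-,\nu)$. Let $\bar a_k$ and $\bar D_k$ be the sums of the corresponding quantities. By (10), Lemma 3(c) and (9), there is $c_1>0$, independent of $\varepsilon$, such that for $k\ge1$
$$\bar a_k\ge c_1c_0^k\ell,\qquad\bar D_k\le10N(c_0/2)^k\ell+2C_1\bar a_k.$$
Choose $m\ge1$ with $10N2^{-m}\le C_1c_1$ and $4\theta^m\le c_1c_0^m$. By the triangle inequality,
$$\Delta(S^m\nu,S^m\mu)\le\bar D_m\le3C_1\bar a_m.$$
For $1\le k\le m$ and small $\varepsilon$, Lemma 3(a) gives
$$\ell(S^k\mu,S^k\nu)\ge2\bar a_k-\ell(S^k\nu^-,S^k\mu^+)\ge2\bar a_k-C_m\varepsilon\ell\ge\bar a_k.$$
Hence the pairs $(S^k\mu,S^k\nu)$ with $k\le m$ lie in $\mathcal C(C_m'\varepsilon,C_m')$, where $C_m'$ does not depend on $\varepsilon$. For small $\varepsilon$, Lemma 5 applies to each of them. Thus
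$$\Delta(S^m\mu,S^m\nu)\le\theta^m\Delta(\mu,\nu)\le4\theta^m\varepsilon\ell\le\varepsilon\bar a_m.$$
This proves the inclusion and (11).

Define $x\preceq y$ to mean $(x,y)\in\mathcal C(\varepsilon,N)$. This relation is closed. It is transitive by the triangle inequality. It satisfies (O1) with $M=N+1$, which also gives antisymmetry.

Put $T_*=mT_0$ and $\kappa=\min(\varepsilon,c/2)$. The perturbed pair in (O2) satisfies $\ell(x',y')\ge\ell(x,y)/2$ and lies in $\mathcal C(4\varepsilon,4N)$. Since $T\in[T_0,2T_0]$ was arbitrary, (O2) follows. In particular, $\Phi_t$ preserves $\preceq$ and $\prec$ for all $t\ge T_*$. Property (O3) follows from (11) and Lemma 3(a).

If $x<y$, then (9) gives $D_k\le3C_1a_k$ and $a_k>0$ for large $k$. This proves the first assertion of (O4). The assertion about translates holds because $N\ge C_0$. For ordered backward orbits, apply (9) from time $-kT$ and let $k\to\infty$. ∎

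From now on we rescale time so that $T_*=1$. By Lemma 3(a), the maps $\Phi_t$ are $\mathsf d$-Lipschitz on $\mathcal K$, uniformly for bounded $t$.

## 6. Proof of Theorem B

**Lemma 7.** *Let $z$ be a finite mixture of nondegenerate Gaussians with $z\oplus s\in\mathcal K$ for $|s|\le\bar s$. Then $\mathsf d(\Phi_\tau(z\oplus s),z\oplus s)\le C\tau$ for $|s|\le\bar s$ and $0\le\tau\le1$.*

*Proof.* Let $\rho$ be the density of $z\oplus s$, and put $\tilde b_i=(2\rho)^{-1}\sum_k\partial_k(A_{ik}\rho)$. This field is Borel and has linear growth, uniformly in $s$. The density $\rho$ is a stationary solution of the Fokker–Planck equation with coefficients $(\tilde b,A)$.

The superposition principle [17] says that a narrowly continuous solution of a Fokker–Planck equation with integrable coefficients is the family of marginals of a solution of the martingale problem. So there is a weak solution of $dY=\tilde b(Y)dt+\sigma(Y)dW$ whose marginals all equal $z\oplus s$.

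Solve (1) on the same space with $X_0=Y_0$, and put $Z=X-Y$. By (A1),
$$\langle Z,b(X,\mu_t)-\tilde b(Y)\rangle\le K|Z|^2+|Z|\,|b(Y,\mu_t)-\tilde b(Y)|.$$
So $y=E|Z|^4$ satisfies $y'\le Cy+Cy^{3/4}$ and $y(0)=0$. Hence $\|Z_\tau\|_{L^4}\le C\tau$. Finally, $\mathsf d\le C\mathcal W_4$ on $\mathcal K$. ∎

**Proposition 8.** *Let $x<y$ in $\mathcal X$. Then $\omega(x)\le e\le\omega(y)$ for some invariant measure $e$. If $x$ and $y$ both converge to $e$, then some $\zeta\in\mathcal K$ with $\zeta\prec e$ or $\zeta\succ e$ converges to $e$.*

*Proof.* **Step 1: a segment between the two orbits.** Apply (O4) to $x<\frac12(x+y)<y$. At some time $t_0$ the three laws lie in $\mathcal K$ and are strictly $\preceq$-ordered.

Finite Gaussian mixtures that satisfy the inequalities defining $\mathcal K$ strictly are dense in $\mathcal K$. Choose such a mixture $z$ close to the middle law, and put $z_t(s)=\Phi_t(z\oplus s)$. By (O2), there is $\bar s>0$ such that $z\oplus s\in\mathcal K$ and
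$$\Phi_{t_0+t}x\preceq z_t(s)\preceq\Phi_{t_0+t}y\qquad(|s|\le\bar s,\ t\ge1). \tag{12}$$
By (O3), the first assertion follows once one of the orbits $z_t(s)$ converges.

For integers $k\ge0$ put $\varphi_k(s)=\ell(z_k(s))$. By (O4) and (O2), $z_k(\cdot)$ is $\prec$-increasing. The functions $\varphi_k$ are Lipschitz and uniformly bounded, with $\varphi_0'=1$. Call $s\in(-\bar s,\bar s)$ *regular* if all the $\varphi_k$ are differentiable at $s$. Almost every $s$ is regular. At regular points, (O2) gives $\varphi_{k+1}'\ge\kappa\varphi_k'>0$.

The function $t\mapsto\ell(z_t(s))$ is $C^1$, because $z$ has all moments and $b$ is continuous with polynomial growth.

**Step 2: comparing time shifts with translations.** Put $\vartheta=1-\kappa/(4M)$ and fix a regular $s$. We construct nested intervals $[\lambda_k^-,\lambda_k^+]$, $k\ge1$, of lengths $\Lambda_k=\Lambda_1\vartheta^{k-1}$, such that
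$$z_k(s+\lambda_k^-\tau)\preceq z_{k+\tau}(s)\preceq z_k(s+\lambda_k^+\tau)\quad\text{for all sufficiently small }\tau>0. \tag{13}$$
For $k=1$, this follows from Lemma 7 and (O2), with $\lambda_1^\pm=\pm C/\kappa$. So $\Lambda_1$ does not depend on $s$.

Suppose (13) holds for $k$. The $\ell$-gaps of its two inequalities are $g^-\tau+o(\tau)$ and $g^+\tau+o(\tau)$, where $g^-+g^+=\Lambda_k\varphi_k'(s)$. Suppose $g^-\ge g^+$; the other case is symmetric. Put $\lambda_{k+1}^-=\lambda_k^-+\kappa\Lambda_k/(4M)$ and $\lambda_{k+1}^+=\lambda_k^+$. By (O1),
$$\mathsf d\big(z_k(s+\lambda_k^-\tau),z_k(s+\lambda_{k+1}^-\tau)\big)\le\tfrac\kappa4\Lambda_k\varphi_k'(s)\tau+o(\tau).$$
For small $\tau$ this is at most $\kappa$ times the left gap. Property (O2) now gives (13) for $k+1$.

**Step 3: first alternative.** Suppose $0\notin[\lambda_k^-,\lambda_k^+]$ for some regular $s$ and some $k$. Say $\lambda_k^->0$. Then $z_k(s)\prec z_{k+\tau}(s)$ for all small $\tau>0$. By (O2) and transitivity, $t\mapsto z_t(s)$ is $\prec$-increasing for $t\ge k+1$.

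By (O1) this orbit converges to some $e$, and $z_{k+1}(s)\prec e$. If instead $\lambda_k^+<0$, the orbit decreases to its limit. In view of (12), both assertions follow.

**Step 4: second alternative.** Suppose $0\in[\lambda_k^-,\lambda_k^+]$ for all regular $s$ and all $k$. Then $z_k(s)$ also lies between the two ends of (13). By (O1),
$$\limsup_{\tau\downarrow0}\tau^{-1}\mathsf d(z_{k+\tau}(s),z_k(s))\le C\vartheta^k\varphi_k'(s).$$
The flow is Lipschitz, so the same bound, with a larger $C$, holds for the upper right speed at every time in $[k,k+1]$. Therefore
$$\mathsf d(z_t(s),z_k(s))\le C\vartheta^k\varphi_k'(s),\qquad k\le t\le k+1. \tag{14}$$
The integrals $\int\varphi_k'\,ds$ are uniformly bounded. Hence $\sum_k\vartheta^k\varphi_k'(s)<\infty$ for almost every $s$, and for these $s$ the orbit converges. This proves the first assertion.

It remains to show that $x$ and $y$ cannot have a common limit in this alternative. Put $\psi(r,s)=(1-r)\varphi_k(s)+r\varphi_{k+1}(s)$ for $0\le r\le1$. By (14), this Lipschitz function satisfies $|\partial_r\psi|\le\epsilon_k\partial_s\psi$ almost everywhere, where $\epsilon_k=C\vartheta^k/\kappa$. It is therefore monotone along the directions $(1,\pm\epsilon_k)$, which gives
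$$\varphi_{k+1}(s-\epsilon_k)\le\varphi_k(s)\le\varphi_{k+1}(s+\epsilon_k)\qquad(|s|+\epsilon_k\le\bar s).$$
Choose $k$ with $\sum_{j\ge k}\epsilon_j\le\bar s/2$. For all $j\ge k$,
$$\varphi_j(\bar s)-\varphi_j(-\bar s)\ge\varphi_k(\bar s/2)-\varphi_k(-\bar s/2)>0.$$
By (12), the orbits of $x$ and $y$ have no common limit. ∎

This proves B(1).

**Proof of B(2).** Fix a countable family of bounded continuous increasing functions that separates probability measures. If $x$ is not convergent, then for some $f$ in the family the interval
$$\Big(\min_{\xi\in\omega(x)}\xi(f),\ \max_{\xi\in\omega(x)}\xi(f)\Big)$$
is nonempty. For fixed $f$, B(1) shows that these intervals are disjoint for distinct points of a chain. So there are at most countably many.

If $x_1<\dots<x_j$ are non-convergent, apply B(1) along the chain $x_1\oplus(-1)<x_1<\dots<x_j<x_j\oplus1$. This gives $j+1$ distinct invariant measures. ∎

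**Proof of B(3).** It suffices to show that every non-convergent $x$ is a limit of interior points of the convergent set. Indeed, the complement of the closure of that interior is then an open set of convergent laws, so it is empty.

Put $x_j=x\oplus\frac1j$. Choose invariant measures $e_j$ with $\omega(x_{j+1})\le e_j\le\omega(x_j)$. They decrease to an invariant measure $e$, and $\omega(x)\le e\le\omega(x_j)$ for all $j$.

Since $x$ is not convergent, some $\xi\in\omega(x)$ satisfies $\xi<e$. By (O4) and the invariance of $\omega(x)$, we may assume $\xi\prec e$. At a suitable time, the orbits of all $x'$ near $x$ lie in $\mathcal K$ within distance $\kappa\ell(\xi,e)$ of $\xi$. By (O2) and (O3), $\omega(x')\le e$ for all such $x'$.

For large $j$ this covers a neighbourhood of $x_j$. Now apply (O4), (O2) and (O3) to $x_{j+1}<x_j$. They give $\omega(x')\ge e$ for all $x'$ near $x_j$. So a neighbourhood of $x_j$ converges to $e$. ∎

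## 7. Proof of Theorem C

Let $u$ and $v$ be increasing connecting orbits with backward limit $e$. The decreasing case is symmetric. By (O4), both orbits are $\preceq$-increasing and lie strictly $\preceq$-above $e$. Put
$$U(t)=\ell(e,u(t)),\qquad V(t)=\ell(e,v(t)).$$
The function $U$ is $C^1$, since $u$ is bounded in every $\mathcal P_r$.

By (O1), (O2) and the Lipschitz bound, $U(s'+r)-U(s+r)$ is comparable to $U(s')-U(s)$, uniformly for $-\infty\le s<s'$ and $r\in[1,2]$. Every $r\in[-1,1]$ is a difference of two such shifts. Hence
$$0<C^{-1}U'(s)\le U'(s+r)\le CU'(s)\qquad(|r|\le1). \tag{15}$$

**Step 1: enclosing $v$ between shifts of $u$.** For very negative integers $t$, choose $s,s'$ with $\kappa U(s)=MV(t-1)$ and $MU(s')=\kappa V(t-1)$. Apply (O2) to $e\preceq u(s)$, replacing $e$ by $v(t-1)$. Apply it also to $e\preceq v(t-1)$, replacing $e$ by $u(s')$. We get $u(s'+1)\preceq v(t)\preceq u(s+1)$.

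So we may define
$$s^-(t)=\max\{s:u(s)\preceq v(t)\},\qquad s^+(t)=\min\{s:v(t)\preceq u(s)\},$$
and these satisfy
$$U(s^+(t))\le C_2\,U(s^-(t)),\qquad s^+(t)\to-\infty\ \text{ as }t\to-\infty. \tag{16}$$
Put $\Lambda(t)=s^+(t)-s^-(t)$ and $\gamma(t)=s^+(t)+1-s^+(t+1)$. Since $\Phi_1$ preserves $\preceq$,
$$\gamma(t)\ge0,\qquad\Lambda(t)\ge\Lambda(t+1)+\gamma(t).$$
If $\Lambda(t)=0$ for all very negative $t$, then $v$ is a time shift of $u$. Suppose instead that $\Lambda(t_0)>0$ for some $t_0$.

**Step 2: the gain in one step.** Let $g=\ell(v(t),u(s^+(t)))$ and $s_*=s^+(t+1)$. Choose $s\le s^+(t)$ with $U(s^+(t))-U(s)=\kappa g/M$. By (O1) and (O2), $v(t+1)\preceq u(s+1)$. Hence
$$U(s^+(t))-U(s_*-1)\ge\kappa g/M.$$

Next suppose there is $s$ with $U(s^+(t))-U(s)=Mg/\kappa$. Apply (O2) to $u(s)\preceq u(s^+(t))$, replacing the upper point by $v(t)$. This gives $u(s+1)\preceq v(t+1)$, so $U(s_*)-U(s^-(t+1))\le Cg$. If there is no such $s$, then $U(s^+(t))\le Mg/\kappa$, and the same bound holds. Combining the two estimates,
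$$U(s_*)-U\big(s_*-\Lambda(t+1)\big)\le C_3\big[U(s_*-1+\gamma(t))-U(s_*-1)\big]. \tag{17}$$

For $t<t_0$ we have $\Lambda(t+1)\ge\Lambda(t_0)$. So (15) and (17) bound $\gamma(t)$ below by a positive constant. Hence $\Lambda(t)\to\infty$ as $t\to-\infty$.

**Step 3: contradiction.** Fix an integer $m>C_2C_3$. For a very negative integer $j$, let $t\le t_0$ be the largest integer with $s^+(t)\le j$. Then $j<s^+(t+1)\le j+1$, and $t\to-\infty$ as $j\to-\infty$. So eventually $\Lambda(t+1)\ge m+1$, and (17) yields
$$U(j)-U(j-m)\le C_3\,[U(j)-U(j-1)].$$
Sum over $j\le k$ and use $U(-\infty)=0$. This gives $mU(k-m)\le C_3U(k)$ for all very negative integers $k$.

For very negative $t$, the interval $[s^-(t),s^+(t)]$ contains such an interval $[k-m,k]$. Then (16) gives $U(k)\le C_2U(k-m)$. Thus $m\le C_2C_3$, a contradiction. ∎

## 8. Proof of Theorem D

Let $\mathcal B_i\subset\mathcal X$ be the basin of $\mu_i$. Write $\mathcal B_{\le i}$ and $\mathcal B_{>i}$ for the corresponding unions.

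**The basins are open.** Theorem B(1), applied to $x\oplus(-1)<x<x\oplus1$, gives $\mu_1\le\omega(x)\le\mu_n$ for every $x$. So $\mu_1\oplus(-1)\in\mathcal B_1$ and $\mu_n\oplus1\in\mathcal B_n$. Together with the connecting orbits, this provides points $x^-<\mu_i<x^+$ in $\mathcal B_i$ for each $i$.

By (O4), we may assume $x^-\prec\mu_i\prec x^+$. By (O2) and (O3), a neighbourhood of $\mu_i$ in $\mathcal K$ lies in $\mathcal B_i$. Since $\mathcal K$ absorbs bounded sets and $\Phi_t$ is continuous, $\mathcal B_i$ is open.

**A chain has at most countably many points outside the basins.** By B(2), it suffices to show that no two points $x<y$ both converge to $\nu_i$. Otherwise Proposition 8 gives $\zeta$ converging to $\nu_i$ with, say, $\zeta\succ\nu_i$.

Let $u$ be the orbit from $\nu_i$ to $\mu_{i+1}$. For very negative $t$, (O2) gives $u(t+1)\preceq\Phi_1\zeta$. Then (O3) gives $\mu_{i+1}\le\nu_i$, which is false. If $\zeta\prec\nu_i$, use the decreasing orbit instead.

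**The thresholds.** Let $X\sim x$ and $Y\sim\mu_n$. The law of the coordinatewise minimum $(X+s\mathbf 1)\wedge Y$ lies below $x\oplus s$ and tends to $\mu_n$ in $\mathcal X$ as $s\to\infty$. So $x\oplus s\in\mathcal B_n$ for large $s$. Similarly, $x\oplus s\in\mathcal B_1$ for very negative $s$.

By monotonicity, the sets $\{s:x\oplus s\in\mathcal B_i\}$ are open intervals, possibly empty, arranged in increasing order. Their union has countable complement. Hence
$$s_i(x):=\sup\{s:x\oplus s\in\mathcal B_{\le i}\}=\inf\{s:x\oplus s\in\mathcal B_{>i}\}$$
is finite, and the stated equivalence holds. The two formulas show that $s_i$ is lower and upper semicontinuous. It is also nonincreasing in $x$, and $s_i(x\oplus h)=s_i(x)-h$.

**The separatrices.** It follows that
$$\Sigma_i=\{s_i=0\}=\overline{\mathcal B_{\le i}}\cap\overline{\mathcal B_{>i}},$$
and that $\bigcup_i\Sigma_i$ is the complement of $\bigcup_i\mathcal B_i$. So $\Sigma_i$ is closed, nowhere dense and positively invariant. The two connecting orbits show that $\nu_i\in\Sigma_i$.

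If $x<y$ were both in $\Sigma_i$, then all their convex combinations would lie in $\Sigma_i$. This would be an uncountable chain outside the basins, which is impossible.

**Local Lipschitz continuity.** Write $\mathcal W$ for the metric of $\mathcal X$. Since $s_i$ is locally bounded, we may work in a bounded set containing all the laws and translates used below. Choose $t_1\ge1$ such that $\Phi_{t_1}$ maps this set into $\mathcal K$. On it,
$$\mathsf d(\Phi_{t_1}x,\Phi_{t_1}x')\le C\,\mathcal W(x,x').$$
For $\mathcal X=\mathcal P_q$, this follows from (5) on $[0,t_1]$ and $\mathsf d\le C\mathcal W_4$. In the superlinear case it follows from (5), conditional Cauchy–Schwarz and the uniform bound on $E_0|X_{t_1}|^q$.

For $0<h\le1$, case 2 of Lemma 1 gives $a(\Phi_{t_1}y,\Phi_{t_1}(y\oplus h))\ge ch$. By the last display and (9), there is $t_2$, independent of $y$ and $h$, such that $\Phi_{t_2}y\preceq\Phi_{t_2}(y\oplus h)$ with $\ell$-gap at least $c'h$.

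Take $y=x\oplus s\in\mathcal B_{>i}$ with $s$ close to $s_i(x)$. Let $x'$ be close to $x$, and put $h=C'\mathcal W(x,x')$ with $C'$ large. By (O2) and (O3), $\omega(x'\oplus(s+h))\ge\mu_{i+1}$. Hence $s_i(x')\le s+h$. Let $s\downarrow s_i(x)$ and exchange $x$ and $x'$ to get $|s_i(x)-s_i(x')|\le C'\mathcal W(x,x')$. ∎

## 9. Sharpness

Write $m_i=\int x_i\,d\mu$. All three examples satisfy (A1)–(A3).

**Theorem C fails without (I).** Take two independent copies of a one-dimensional equation with an increasing connecting orbit $u$. The orbits $u(t)\otimes u(t+s)$, $s\in\mathbb R$, have the same endpoints and are not time shifts of one another.

**Theorem D fails without (I).** In $\mathbb R^2$, let $\sigma=\frac14\mathrm{Id}$ and
$$b_i(x,\mu)=-x_i+\pi\big(2\operatorname{median}(0,m_1,m_2)\big).$$
There are exactly three invariant measures, with means $-\mathbf 1$, $0$ and $\mathbf 1$. Condition (LD) holds at $\pm\mathbf 1$ with radius $\frac12$ and $g(z)=2z-\frac18$. Yet the whole open set $\{m_1>0>m_2\}$ converges to the middle invariant measure.

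**Non-convergent laws exist under (I).** In $\mathbb R^3$, with indices modulo 3, let $\sigma=\mathrm{Id}$ and
$$b_i(x,\mu)=-x_i+G\big(\tfrac32m_i+m_{i+1}\big),\qquad G(r)=\tfrac9{10}\pi(r)+\tfrac1{10}r.$$
Condition (I) holds with mean-field edges. Small means solve $\dot m_i=\frac12m_i+m_{i+1}$, whose matrix has the eigenvalues $\pm\mathrm i\sqrt3/2$. So there are nonconstant periodic Gaussian solutions.
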